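\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\textbf{#1.} }{\ \rule{0.5em}{0.5em}}

\begin{document}

\title{PLANAR DIMERS AND NON-ABELIAN FLUXES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the determinant form of the flux phase problem for $U(M)$ gauge fields on planar bipartite graphs. For every $M$ and all hopping amplitudes, Kasteleyn's scalar signs maximize the determinant, and the maximizer is essentially unique.
\end{abstract}

\section{Introduction}

Let $G$ be a planar bipartite graph with positive edge weights $a_{e}$, and let $Z(G)$ be its dimer partition function. Multiply each weight by a phase and form the black-to-white adjacency matrix $K$. In their study of the flux phase problem, Lieb and Loss \cite{LL} found the phases which maximize $|\det K|$. They are the signs of Kasteleyn \cite{Kas}, and the maximum is $Z(G)$. This paper treats the same problem when the phases are replaced by unitary $M\times M$ matrices. We prove that
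\begin{equation}
|\det K|\leq Z(G)^{M}, \label{main}
\end{equation}
so that no non-abelian field does better than $M$ copies of the scalar one.

For $SU(2)$ fields, (\ref{main}) follows from Kenyon's expansion of $\det K$ in double dimer loops \cite{Ken}, each loop contributing a trace of modulus at most $2$. For $M\geq3$ the loops become webs \cite{DKS}, whose traces have no such evident bound. Inequalities of this paramagnetic type are also known on lattices with enough mirror symmetries, by reflection positivity (cf.\ \cite{BFS}, \cite{Lieb}). A comparison of determinants with permanents for convolution operators on amenable groups is given in \cite{LS}. As far as we know, the problem was open for every $M\geq3$ on general planar graphs.

The difficulty is that $|\det|^{1/M}$ is not subadditive, so that one cannot expand along a row as for $M=1$. We remove the edges one at a time and record only the number of dimensions that each of them uses. On a planar graph these numbers are the increments of a height function in the sense of Thurston \cite{Th}. Such a function can be rounded into $M$ dimer configurations without knowing its values on the faces not yet reached. This rounding is classical for alcoved polytopes \cite{LP}. The comparison with $M$ independent copies, one variable at a time, is close in spirit to Ruozzi's work on covers of log-supermodular models \cite{Ruo}.

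We first prove (\ref{main}) in a stronger form, which covers boundary minors, and determine the case of equality. We then apply it to periodic lattices, to the energy of fermions on outerplanar graphs, to the twisted torsions of alternating links, and to dimers on covers.

\section{Block matrices on bipartite graphs}

Notations: Graphs are finite unless otherwise stated, and may have multiple edges. Every edge $e=(b,w)$ joins a black vertex $b\in B$ to a white vertex $w\in W$ and has a weight $a_{e}>0$. We set
\[
Z(G)=\sum_{\pi}\prod_{e\in\pi}a_{e},
\]
the sum being over the perfect matchings of $G$. If $S$ is a set of vertices, $G\setminus S$ is the graph obtained by deleting them. The modulus of the determinant of a linear map between Hermitian spaces of equal dimension is computed in orthonormal bases. It equals $1$ in dimension zero.

\subsection{Admissible maps}

Suppose each vertex $v$ carries a Hermitian space $H_{v}$ of dimension $m_{v}\geq0$, with $\sum_{B}m_{b}=\sum_{W}m_{w}$. Suppose each edge $e=(b,w)$ carries a linear map $K_{e}:H_{w}\rightarrow H_{b}$ of operator norm $\Vert K_{e}\Vert\leq a_{e}$. The sum of these maps,
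\[
K:\bigoplus_{w\in W}H_{w}\longrightarrow\bigoplus_{b\in B}H_{b},
\]
will be called \textsl{admissible} on $G$. A $U(M)$ gauge field is the case $H_{v}=\mathbb{C}^{M}$, $K_{e}=a_{e}U_{e}$ with $U_{e}$ unitary. Note that the bounds on the $K_{e}$ are preserved when they are compressed to subspaces of the $H_{v}$.

Recall Kasteleyn's theorem \cite{Kas}. On a connected plane bipartite graph there are signs $\kappa_{e}=\pm1$ whose product is $(-1)^{l+1}$ on every cycle of length $2l$ which encloses an even number of vertices. All perfect matchings then have the same sign in the determinant of the scalar matrix $K^{0}$ defined by $K_{e}^{0}=\kappa_{e}a_{e}$, so that $|\det K^{0}|=Z(G)$.

\subsection{Forests}

\begin{lemma}
\label{forest}Let $K$ be admissible on a forest. Let $n$ be an integer valued function on the edges with $\sum_{e\ni v}n(e)=m_{v}$ for every $v$. If $K$ is invertible, then $n\geq0$ and $|\det K|\leq\prod_{e}a_{e}^{n(e)}$.
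\end{lemma}

\begin{proof}
We use induction on the number of edges. If there is none, all the $m_{v}$ vanish. Otherwise there is a leaf. Passing to the adjoint if necessary, we can assume it is a white vertex $w$, with edge $e=(b,w)$. Then $n(e)=m_{w}\geq0$, and $K_{e}$ is injective. Let $R\subset H_{b}$ be its range. As $K$ maps $H_{w}$ onto $R$, it is block triangular, and
\[
|\det K|=|\det(K_{e}:H_{w}\rightarrow R)|\,|\det K^{\prime}|\leq a_{e}^{n(e)}|\det K^{\prime}|.
\]
Here $K^{\prime}$ is admissible on the forest without $w$, the space $H_{b}$ being replaced by the orthogonal complement of $R$. This space has dimension $m_{b}-n(e)$, so the induction hypothesis applies to $K^{\prime}$.
\end{proof}

\section{Removing an edge}

Let $X:\mathcal{W}\rightarrow\mathcal{B}$ be a linear map between Hermitian spaces of the same dimension. Fix subspaces $\mathcal{W}_{0}\subset\mathcal{W}$ and $\mathcal{B}_{0}\subset\mathcal{B}$ of dimensions at most $M$. Let $Y:\mathcal{W}_{0}\rightarrow\mathcal{B}_{0}$ have norm at most $a$, and extend it by zero on $\mathcal{W}_{0}^{\perp}$.

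For subspaces $\mathcal{W}^{\prime}\subset\mathcal{W}_{0}$ and $\mathcal{B}^{\prime}\subset\mathcal{B}_{0}$, denote by $X[\mathcal{B}^{\prime},\mathcal{W}^{\prime}]$ the compression of $X$ to a map from $\mathcal{W}^{\prime\perp}$ to $\mathcal{B}^{\prime\perp}$. For $0\leq j\leq M$, set
\[
D_{j}=a^{j}\max_{\dim\mathcal{B}^{\prime}=\dim\mathcal{W}^{\prime}=j}\big|\det X[\mathcal{B}^{\prime},\mathcal{W}^{\prime}]\big|,
\]
with $D_{j}=0$ if there are no such subspaces. In particular $D_{0}=|\det X|$. Each $D_{j}$ is a continuous function of $X$.

\begin{lemma}
\label{edge}
\begin{enumerate}
\item[a)] $|\det(X+Y)|\leq\sum_{j=0}^{M}\binom{M}{j}D_{j}$.

\item[b)] Let $c>0$ and $x_{k},y_{k}\geq0$ satisfy
\begin{equation}
cD_{j}\leq y_{1}\cdots y_{j}\,x_{j+1}\cdots x_{M}\qquad(0\leq j\leq M). \label{hyp}
\end{equation}
Then $c\,|\det(X+Y)|\leq\prod_{k=1}^{M}(x_{k}+y_{k})$.
\end{enumerate}
\end{lemma}

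\begin{proof}
We can assume that $X$ is invertible. For a) this is by continuity. For b) we first add $\varepsilon>0$ to all the $x_{k}$ and $y_{k}$. They become positive and the inequalities (\ref{hyp}) become strict, so that they survive a small perturbation of $X$. At the end we let the perturbation, and then $\varepsilon$, go to zero.

Let $T:\mathcal{B}_{0}\rightarrow\mathcal{W}_{0}$ be the compression of $X^{-1}$. Let $s_{1}\geq\dots\geq s_{M}$ be the singular values of $aT$, completed by zeros. By Jacobi's identity for complementary minors, $|\det X[\mathcal{B}^{\prime},\mathcal{W}^{\prime}]|/|\det X|$ is the modulus of the determinant of the compression of $T$ to a map from $\mathcal{B}^{\prime}$ to $\mathcal{W}^{\prime}$. Maximizing over the subspaces gives
\begin{equation}
D_{j}=|\det X|\,s_{1}\cdots s_{j}. \label{Dj}
\end{equation}
The $k$-th singular value of $TY$ is at most $s_{k}$. Weyl's inequality $|\det(I+R)|\leq\det(I+|R|)$ (see \cite{Bh}, Chapter II) therefore gives
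\begin{equation}
|\det(X+Y)|=|\det X|\,|\det(I_{\mathcal{W}_{0}}+TY)|\leq|\det X|\prod_{k=1}^{M}(1+s_{k}). \label{weyl}
\end{equation}
Expanding the product and using (\ref{Dj}), we get a).

For b), note that for every $t>0$, by (\ref{Dj}) and (\ref{hyp}),
\begin{equation}
c\,|\det X|\prod_{k}\max(1,ts_{k})=\max_{j}c\,t^{j}D_{j}\leq\prod_{k}\max(x_{k},ty_{k}). \label{trop}
\end{equation}
The measure $dt/(1+t)^{2}$ is a probability on $(0,\infty)$, and for $x>0$, $y\geq0$,
\begin{equation}
\int_{0}^{\infty}\log\max(x,ty)\,\frac{dt}{(1+t)^{2}}=\log x+\int_{x/y}^{\infty}\frac{dt}{t(1+t)}=\log(x+y). \label{gumbel}
\end{equation}
Take logarithms in (\ref{trop}) and integrate. We obtain $c\,|\det X|\prod(1+s_{k})\leq\prod(x_{k}+y_{k})$, and we conclude by (\ref{weyl}).
\end{proof}

\bigskip

No ordering of the ratios $y_{k}/x_{k}$ is assumed in b). Formula (\ref{gumbel}) is the two-point case of the representation of a free energy as the mean of a randomly perturbed maximum (cf.\ \cite{HJ}).

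\section{Heights}

In this section $G$ is a connected plane bipartite graph. The dimensions satisfy $m_{v}\leq M$, and $m_{v}=M$ unless $v$ lies on the outer face.

\subsection{Legs and faces}

Draw $G$ inside a disc. Join each vertex with $m_{v}<M$ to the boundary circle by an arc in the outer face, these arcs being disjoint. We call them \textsl{legs} and give them weight $1$. The word \textsl{link} will mean an edge or a leg. The links divide the disc into faces. The set $F_{0}$ of boundary faces has one element for each arc of the circle between consecutive legs, and a single element if there is no leg.

Orient each link away from its black end and towards its white end. For an integer valued function $h$ on faces, let $dh(e)$ be its value on the left of $e$ minus its value on the right. Going around a vertex, we see that
\begin{equation}
\sum_{e\ni v}dh(e)=0. \label{div}
\end{equation}

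Fix an integer valued function $\omega$ on links, not necessarily nonnegative, with $\sum_{e\ni v}\omega(e)=1$ at every vertex. To find one, solve these equations on a spanning tree, starting from the leaves. If there are legs, root the tree at the end of one of them and use that leg to satisfy the last equation. If there is none, then $|B|=|W|$ and the last equation follows from the others.

There is an integer valued function $h_{\partial}$ on $F_{0}$ such that
\begin{equation}
M\omega(e)+dh_{\partial}(e)=M-m_{v}\qquad\text{when $e$ is the leg at $v$.} \label{bdry}
\end{equation}
Indeed, count the legs with sign $+$ at black vertices and $-$ at white vertices. The signed sums of $M-m_{v}$ and of $M\omega(e)$ are both equal to $M(|B|-|W|)$. Hence the increments prescribed by (\ref{bdry}) add up to zero around the circle.

Number the inner faces $f_{1},\dots,f_{r}$ in such a way that each $f_{i}$ shares an edge $e_{i}$ with a face of
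\[
F_{i-1}=F_{0}\cup\{f_{1},\dots,f_{i-1}\}.
\]
Let $G_{i}$ be $G$ without the edges $e_{1},\dots,e_{i}$, and let $E_{i}$ consist of these edges and the legs. If $h$ is given on $F_{i}$, then $dh$ is defined on $E_{i}$.

Note that $G_{r}$ \textsl{is a forest}. For if $f_{i}$ is the first face enclosed by a given cycle of $G$, the face on the other side of $e_{i}$ is not enclosed, so that $e_{i}$ belongs to the cycle.

\subsection{Rounding}

For an integer valued function $\eta$ on all the faces, set
\[
z(\eta)=\prod_{e}a_{e}^{\omega(e)+d\eta(e)}\quad\text{if }\omega+d\eta\geq0\text{ on all links,}
\]
and $z(\eta)=0$ otherwise. In the first case, by (\ref{div}), $\omega+d\eta$ is the indicator function of a set of links covering each vertex exactly once. For $\eta$ defined on $F_{i}$ only, let $Z_{i}(\eta)$ be the sum of $z$ over all its integer valued extensions. Distinct extensions have distinct gradients, so only finitely many terms are nonzero.

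With any integer valued function $h$ on a set of faces, we associate the $M$ functions
\[
h^{k}=\Big\lfloor\frac{h+k}{M}\Big\rfloor,\qquad0\leq k\leq M-1.
\]
Their sum is $h$. Suppose that $h$ is defined on both sides of $e$, takes the value $q$ on the right, and that $M\omega(e)+dh(e)=j$. Then
\begin{equation}
\omega(e)+dh^{k}(e)=\Big\lfloor\frac{q+j+k}{M}\Big\rfloor-\Big\lfloor\frac{q+k}{M}\Big\rfloor. \label{round}
\end{equation}
These $M$ integers add up to $j$. They are nonnegative if $j\geq0$, and they belong to $\{0,1\}$ if $0\leq j\leq M$.

\begin{proposition}
\label{ind}Let $0\leq i\leq r$, let $h$ be an integer valued extension of $h_{\partial}$ to $F_{i}$, and suppose that $n=M\omega+dh$ is nonnegative on $E_{i}$. Let $K$ be admissible on $G_{i}$, the space at each vertex $v$ having dimension $M-\sum_{e\in E_{i},\,e\ni v}n(e)$. Then
\[
|\det K|\prod_{e\in E_{i}}a_{e}^{n(e)}\leq\prod_{k=0}^{M-1}Z_{i}(h^{k}).
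\]
\end{proposition}

\begin{proof}
We use downward induction on $i$.

Let $i=r$. We can assume that $K$ is invertible. The function $n=M\omega+dh$ is now defined on all links, and its sum around each vertex is $M$. Lemma \ref{forest} applies to the forest $G_{r}$. It shows that $n\geq0$ everywhere and that the left side is at most $\prod_{e}a_{e}^{n(e)}$, the product being over all links. By (\ref{round}), this product equals $\prod_{k}z(h^{k})$, which is the right side.

Assume the statement for some $i\geq1$, and let $h$ and $K$ be as in the statement for $i-1$. Write $e=e_{i}=(b,w)$. For each $k$, the function $h^{k}$ on $F_{i-1}$ has exactly one extension $\eta$ to $F_{i}$ with $\omega(e)+d\eta(e)=0$, and exactly one with $\omega(e)+d\eta(e)=1$. Let $x_{k}$ and $y_{k}$ be the values of $Z_{i}$ on these two extensions. All other extensions have weight zero, so
\begin{equation}
Z_{i-1}(h^{k})=x_{k}+y_{k}. \label{xy}
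\end{equation}

For $0\leq j\leq M$, let $h_{j}$ be the extension of $h$ to $F_{i}$ for which $n(e)=j$. The restriction of $h_{j}^{k}$ to $F_{i-1}$ is $h^{k}$, \textsl{whatever the value of} $j$. Set $\epsilon_{k}(j)=\omega(e)+dh_{j}^{k}(e)\in\{0,1\}$. When $j$ varies in (\ref{round}), either $q$ or $q+j$ stays fixed, according as $f_{i}$ lies on the left or on the right of $e$. In both cases $\epsilon_{k}(j)$ is nondecreasing in $j$. Since $\sum_{k}\epsilon_{k}(j)=j$, there is an ordering $k_{1},\dots,k_{M}$ of the indices such that $\epsilon_{k_{l}}(j)=1$ exactly when $l\leq j$. Therefore
\begin{equation}
\prod_{k}Z_{i}(h_{j}^{k})=y_{k_{1}}\cdots y_{k_{j}}\,x_{k_{j+1}}\cdots x_{k_{M}}. \label{chain}
\end{equation}

Now write $K=X+Y$ with $Y=K_{e}$. Use the notations of Lemma \ref{edge} with $\mathcal{B}_{0}=H_{b}$, $\mathcal{W}_{0}=H_{w}$, $a=a_{e}$, and set $c=\prod_{e^{\prime}\in E_{i-1}}a_{e^{\prime}}^{n(e^{\prime})}$. If $\mathcal{B}^{\prime}$ and $\mathcal{W}^{\prime}$ have dimension $j$, then $X[\mathcal{B}^{\prime},\mathcal{W}^{\prime}]$ is admissible on $G_{i}$, with the dimensions prescribed by $h_{j}$. By the induction hypothesis, $cD_{j}$ is at most (\ref{chain}). This is also true if no such subspaces exist. Lemma \ref{edge} b) gives $c\,|\det K|\leq\prod_{k}(x_{k}+y_{k})$, and we conclude by (\ref{xy}).
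\end{proof}

\subsection{The inequality}

Take $i=0$ and $h=h_{\partial}$. Let $S_{k}$ be the set of vertices whose leg satisfies $\omega+dh_{\partial}^{k}=1$. By (\ref{bdry}) and (\ref{round}), each vertex $v$ belongs to $M-m_{v}$ of these sets. The extensions of $h_{\partial}^{k}$ with nonzero weight define distinct perfect matchings of $G\setminus S_{k}$, so $Z_{0}(h_{\partial}^{k})\leq Z(G\setminus S_{k})$.

The assumption that $G$ is connected can be dropped. Either the black and white dimensions agree on each component, and the determinant and the partition functions factorize, or $K$ is singular. We have proved the following.

\begin{theorem}
\label{thm}Let $G$ be a plane bipartite graph and let $K$ be admissible on $G$.

\begin{enumerate}
\item[a)] If all the spaces $H_{v}$ have dimension $M$, then $|\det K|\leq Z(G)^{M}$. In particular, the maximum of $|\det K|$ over all $U(M)$ gauge fields is $Z(G)^{M}$, and it is attained by $U_{e}=\kappa_{e}I$.

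\item[b)] More generally, suppose that $m_{v}\leq M$, with equality at all vertices which are not on the outer face. There are sets $S_{0},\dots,S_{M-1}$, depending only on the plane graph and on the dimensions, such that each vertex $v$ belongs to $M-m_{v}$ of them and
\[
|\det K|\leq\prod_{k=0}^{M-1}Z(G\setminus S_{k}).
\]
\end{enumerate}
\end{theorem}

\section{The case of equality}

In this section $H_{v}=\mathbb{C}^{M}$ for all $v$.

\begin{lemma}
\label{sub}Let $G$ be plane and bipartite, and let $K$ be admissible with $|\det K|=Z(G)^{M}$. Let $G^{\prime}$ be a spanning subgraph which has a perfect matching, and let $K^{\prime}$ be the sum of the $K_{e}$ over its edges. Then $|\det K^{\prime}|=Z(G^{\prime})^{M}$.
\end{lemma}

\begin{proof}
It is enough to consider the deletion of one edge $e$. By Theorem \ref{thm}, equality holds on each component, so we can assume that $G$ is connected. If $e$ is a bridge, both components of $G^{\prime}$ have a perfect matching. Then $K$ is block triangular and its determinant does not depend on $K_{e}$.

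Otherwise $e$ separates two distinct faces. Make one of them the outer face, and run the construction of the previous section with $e_{1}=e$ and $h_{\partial}=0$. All the $h_{\partial}^{k}$ vanish. So in the step from $i=1$ to $i=0$, the numbers $x_{k}=x$ and $y_{k}=y$ do not depend on $k$. They satisfy $x\leq Z(G^{\prime})$, $y\leq Z(G)-Z(G^{\prime})$ and $D_{j}\leq y^{j}x^{M-j}$. By Lemma \ref{edge} a),
\[
Z(G)^{M}=|\det K|\leq\sum_{j}\binom{M}{j}D_{j}\leq(x+y)^{M}\leq Z(G)^{M}.
\]
Hence $x=Z(G^{\prime})$ and $|\det K^{\prime}|=D_{0}=x^{M}$.
\end{proof}

\begin{theorem}
\label{rigid}Let $G$ be a connected plane bipartite graph in which every edge belongs to a perfect matching. An admissible $K$ satisfies $|\det K|=Z(G)^{M}$ if and only if there are unitary matrices $g_{v}$ such that
\[
K_{e}=\kappa_{e}a_{e}\,g_{b}g_{w}^{-1}\qquad\text{for every edge }e=(b,w).
\]
\end{theorem}

\begin{proof}
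The condition is sufficient by Kasteleyn's theorem. Conversely, assume equality. Taking for $G^{\prime}$ a perfect matching in Lemma \ref{sub}, we get $|\det K_{e}|=a_{e}^{M}$ on each of its edges. So $V_{e}=\kappa_{e}a_{e}^{-1}K_{e}$ is unitary for every edge of $G$.

Fix a perfect matching $\pi$. Direct its edges from black to white and label them by $V_{e}^{-1}$. Direct the other edges from white to black and label them by $V_{e}$. The directed cycles are the cycles which alternate with respect to $\pi$. Let $C$ be one of them and let $V_{C}$ be the ordered product of its labels. The subgraph $G^{\prime}=\pi\cup C$ has two perfect matchings, of weights $p=\prod_{e\in\pi}a_{e}$ and $p\rho$ for some $\rho>0$. The vertices enclosed by $C$ are matched together by $\pi$, so Kasteleyn's sign rule applies to $C$, and
\[
|\det K^{\prime}|=p^{M}\,|\det(I+\rho V_{C})|.
\]
By Lemma \ref{sub} this equals $p^{M}(1+\rho)^{M}$. As $V_{C}$ is unitary, $V_{C}=I$. Erasing cycles one after the other, we see that the product of the labels along any closed directed walk is $I$.

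If $G$ is a single edge, the conclusion is clear. Otherwise every edge lies on a directed cycle. For an edge outside $\pi$, take the symmetric difference of $\pi$ with a perfect matching containing it. For an edge of $\pi$, use the cycle through an adjacent edge. The directed graph is therefore strongly connected. Define $g_{v}$ as the product of the labels along a directed path from a fixed vertex to $v$. It does not depend on the path, as we see by closing two such paths with the same return path. Then $V_{e}=g_{b}g_{w}^{-1}$ for every edge.
\end{proof}

\section{Applications}

\subsection{Periodic lattices}

Let $G$ be an infinite, connected, $\mathbb{Z}^{2}$-periodic plane bipartite graph with periodic weights, whose finite quotient $G/\mathbb{Z}^{2}$ has a perfect matching. Fix periodic Kasteleyn signs. Let $K^{0}(u,v)$ be the Kasteleyn matrix of the quotient with Bloch multipliers $u,v$, and set $P(u,v)=\det K^{0}(u,v)$. The free energy of the dimer model is (see \cite{KOS})
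\[
\mathcal{F}=\int_{0}^{1}\!\!\int_{0}^{1}\log|P(e^{2\pi is},e^{2\pi it})|\,ds\,dt.
\]
Let $\Delta(L,M)$ be the maximum of $|\det K|^{1/M}$ over all $U(M)$ gauge fields on the torus $G/L\mathbb{Z}^{2}$.

\begin{corollary}
As $L\rightarrow\infty$, $L^{-2}\log\Delta(L,M)$ converges to $\mathcal{F}$, uniformly in $M$.
\end{corollary}

\begin{proof}
Twist the Kasteleyn signs by scalar phases along the two cycles of the torus. The mean of $\log|\det|$ over these phases is $L^{2}\mathcal{F}$, which gives the lower bound.

For the upper bound, represent the torus by a square of side $L$ whose boundary avoids the vertices. Delete the $O(L)$ edges which meet the boundary, and call $G^{\circ}$ the remaining plane graph. The ends of the deleted edges lie on its outer face. Apply Lemma \ref{edge} a) to each deleted edge, at the cost of a factor $(1+a_{e})^{M}$, and then Theorem \ref{thm} b). We get
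\[
\Delta(L,M)\leq e^{O(L)}\max_{S}Z(G^{\circ}\setminus S),
\]
where $S$ runs over the sets of ends of deleted edges. The right side does not depend on $M$.

A cycle of $G^{\circ}$ encloses no vertex of $S$. So a cycle in the union of two perfect matchings of $G^{\circ}\setminus S$ encloses an even number of vertices of $G$. It follows that $Z(G^{\circ}\setminus S)$, when it is not zero, equals $|\det A|$, where $A$ is the scalar matrix with entries $\kappa_{e}a_{e}$ on $G^{\circ}\setminus S$.

After adding $O(L)$ zero rows and columns, $A$ differs from the scalar Kasteleyn matrix of the torus by a matrix of rank $O(L)$, and both have bounded norm. By interlacing of singular values, for each $\varepsilon>0$,
\begin{align*}
2\log|\det A| & \leq\log\det(A^{\ast}A+\varepsilon I)\\
& \leq\sum_{u^{L}=v^{L}=1}\log\det\big(K^{0}(u,v)^{\ast}K^{0}(u,v)+\varepsilon I\big)+O_{\varepsilon}(L).
\end{align*}
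Divided by $L^{2}$, the sum is a Riemann sum of a continuous function. Its integral decreases to $2\mathcal{F}$ as $\varepsilon\downarrow0$.
\end{proof}

\subsection{Fermions on outerplanar graphs}

Let $G$ be a connected simple bipartite graph, drawn with all its vertices on the outer face. We no longer require $|B|=|W|$. A $U(M)$ gauge field defines a hopping Hamiltonian, a free fermion partition function and a ground state energy:
\[
\mathcal{H}=\begin{pmatrix}0 & K\\ K^{\ast} & 0\end{pmatrix},\qquad\Xi_{\beta}(\mathcal{H})=\det(I+e^{-\beta\mathcal{H}}),\qquad\mathcal{E}(\mathcal{H})=-\tfrac{1}{2}\operatorname{Tr}|\mathcal{H}|.
\]
Let $\mathcal{H}^{0}$ be the scalar Hamiltonian with Kasteleyn signs. For $M=1$, results of the following type go back to \cite{LL}.

\begin{corollary}
For all weights, all $U(M)$ gauge fields and all $\beta>0$,
\[
\Xi_{\beta}(\mathcal{H})\leq\Xi_{\beta}(\mathcal{H}^{0})^{M}\qquad\text{and}\qquad\mathcal{E}(\mathcal{H})\geq M\,\mathcal{E}(\mathcal{H}^{0}).
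\]
\end{corollary}

\begin{proof}
Let $t>0$. The bipartite graph formed by the block rows and block columns of $I+it\mathcal{H}$ consists of two copies of $G$ with weights $ta_{e}$, corresponding vertices being joined by edges of weight $1$. Call it $G_{t}$. It is planar because $G$ is outerplanar. By Theorem \ref{thm}, $|\det(I+it\mathcal{H})|\leq Z(G_{t})^{M}$.

In the permutation expansion of $\det(I+it\mathcal{H}^{0})$, a transposition contributes $t^{2}a_{e}^{2}$. A cycle of length $2l\geq4$ encloses no vertex, so it contributes with the sign $-i^{2l}(-1)^{l+1}=1$. Hence $\det(I+it\mathcal{H}^{0})=Z(G_{t})$.

As $\operatorname{Tr}\mathcal{H}=0$, the product formula for the hyperbolic cosine gives
\[
\Xi_{\beta}(\mathcal{H})=2^{M(|B|+|W|)}\prod_{n\geq1}\Big|\det\Big(I+\frac{i\beta\mathcal{H}}{(2n-1)\pi}\Big)\Big|^{2}.
\]
The first inequality follows factor by factor. The second is its limit as $\beta\rightarrow\infty$.
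\end{proof}

\subsection{Twisted torsion of links}

Consider a connected diagram, with at least one crossing, of a link $\mathcal{L}\subset S^{3}$. Dehn's presentation of the link group has one generator for each region. The generator of one chosen region is set equal to $1$, and that of an adjacent region is then a meridian $\mu$. Each crossing gives a relator $x_{1}x_{2}^{-1}x_{3}x_{4}^{-1}$, where $x_{1},\dots,x_{4}$ are the regions around it.

Given a representation $\varrho$ of the group in $U(M)$, let $J_{\varrho}$ be the image of the Fox Jacobian, without the columns of these two regions. When $I-\varrho(\mu)$ is invertible, $\det J_{\varrho}/\det(I-\varrho(\mu))$ is Wada's twisted invariant \cite{Wa} evaluated at $\varrho$, up to a factor of modulus one.

In $J_{\varrho}$, each corner of a region at a crossing contributes plus or minus a unitary matrix. So $J_{\varrho}$ is admissible, with unit weights, on the plane bipartite graph of crossings and remaining regions. The perfect matchings of this graph are Kauffman's states, which are in bijection with the spanning trees of the Tait graph \cite{Kau}. For an alternating diagram, the number of these trees is the determinant $\det(\mathcal{L})$ of the link \cite{Cro}. Theorem \ref{thm} gives the

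\begin{corollary}
For a connected alternating diagram of $\mathcal{L}$ and every representation $\varrho$ in $U(M)$, we have $|\det J_{\varrho}|\leq\det(\mathcal{L})^{M}$.
\end{corollary}

The bound is attained by the representation which sends every meridian to $-I$, since $J_{\varrho}$ is then a sum of $M$ copies of the Alexander matrix at $-1$.

\subsection{Covers}

Let $\widetilde{G}$ be an $M$-sheeted cover of a bipartite graph $G$, with the lifted weights. Vontobel \cite{Von} conjectured that $Z(\widetilde{G})\leq Z(G)^{M}$. We obtain a partial result in this direction.

Suppose that $G$ is planar and $|B|=|W|$. Every signed black-to-white adjacency matrix of $\widetilde{G}$ is admissible on $G$, the $U_{e}$ being signed permutation matrices. If $\widetilde{G}$ embeds in an orientable surface of genus $g$, then $Z(\widetilde{G})$ is a linear combination of the determinants of $4^{g}$ such matrices, with coefficients $\pm2^{-g}$ (see \cite{CR}). Hence:

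\begin{corollary}
If $G$ is planar and $\widetilde{G}$ has genus at most $g$, then $Z(\widetilde{G})\leq2^{g}Z(G)^{M}$. If $\widetilde{G}$ has a Pfaffian orientation, then $Z(\widetilde{G})\leq Z(G)^{M}$.
\end{corollary}

\subsubsection*{Final remarks:}

\begin{enumerate}
\item[a)] Inequality (\ref{main}) makes sense on every bipartite graph. It would say that the determinant of a matrix with $M\times M$ blocks is bounded by the $M$-th power of the permanent of the norms of the blocks. We do not know whether this is true. Planarity is what allows the rounding of Section 4 to be made one edge at a time.

\item[b)] On general planar graphs, our result concerns the determinant. The ground state energy is treated here only in the outerplanar case.
\end{enumerate}

\end{document}
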